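\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.42cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0pt}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
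\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}

\title{The sharp threshold for non-solidity of uniruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Campo and Duarte Guerreiro deduce non-solidity from two independent sections of degrees $m_1,m_2$, with threshold $\lcm(m_1,m_2)$. We lower the threshold to $m_1+m_2-\gcd(m_1,m_2)$, for any Weil divisor on a normal projective variety of dimension at least 2. We then prove that this is optimal, however many sections are given and whatever their degrees, by constructing solid Fano varieties in all the remaining cases.
\end{abstract}

\section{Introduction}

All varieties are complex. By \cite[Corollary~1.3.3]{BCHM}, every uniruled variety is birational to a Mori fibre space $V\to S$. One of the first things to ask about its birational class is whether $S$ can be chosen of positive dimension, in which case the Mori fibre space is called strict.

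\begin{Def}[\cite{AO,CDG}]
A uniruled variety of dimension at least 2 is \textit{non-solid} if some strict Mori fibre space is birational to it, and \textit{solid} otherwise.
\end{Def}

For a Weil divisor $A$ on $X$ put $R(X,A)\coloneqq\bigoplus_{k\geq0}H^0(X,kA)$. Suppose that this ring contains algebraically independent sections of degrees $m_1,m_2$. Campo and Duarte Guerreiro \cite[Theorem~2.2]{CDG} prove that $X$ is non-solid when $-(K_X+\lcm(m_1,m_2)A)$ is big, assuming that $X$ is normal, projective and Cohen--Macaulay, $K_X$ is $\Q$-Cartier and $A$ is ample. In this paper we find the optimal form of their criterion. For a vector $m=(m_1,\dots,m_n)$ of $n\geq2$ positive integers, set
\[
\tau(m)\coloneqq\min_{i<j}\big(m_i+m_j-\gcd(m_i,m_j)\big).
\]

\begin{Thm*}[= Theorem \ref{thm:main}]
Let $A$ be a Weil divisor on a normal projective variety $X$ of dimension at least 2. Suppose that $R(X,A)$ contains algebraically independent sections of positive degrees $m_1,m_2$. If $K_X+\tau(m_1,m_2)A$ is not pseudo-effective, then $X$ is non-solid.
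\end{Thm*}

We have $\tau(m_1,m_2)\leq\lcm(m_1,m_2)$, with equality only if one degree divides the other. For coprime degrees the threshold drops from $m_1m_2$ to $m_1+m_2-1$.

From now on a \textit{Fano $d$-fold} is $\Q$-factorial and terminal, and has $\Cl(X)=\Z A$ with $A$ ample. Its index $\iota_X>0$ is defined by $-K_X\sim\iota_XA$.

\begin{Cor*}[= Corollary \ref{cor:main}]
Let $X\subset\PP(a_0,\dots,a_N)$ be a Fano $d$-fold, $d\geq2$, embedded by minimal generators of $R(X,A)$. If $\iota_X>\tau(a_0,\dots,a_N)$, then $X$ is non-solid.
\end{Cor*}

Most related work concerns 3-folds. Prokhorov proves that $\Q$-Fano 3-folds of index at least 8 are rational \cite{Pro1}, and gives criteria for rationality and non-solidity in lower index \cite{Pro2,Pro3}. The solid quasi-smooth hypersurfaces are determined by Abban, Cheltsov and Park \cite{ACP} and by Okada \cite{Oka}. Okada's solid 3-folds $X_{18}\subset\PP(1,2,3,5,9)$ and $X_{21}\subset\PP(1,3,5,7,8)$ have index 2 and 3, so the threshold is sharp for the degrees $(1,2)$ and $(1,3)$. Our second result shows that it is sharp for all degrees, and that nothing is gained from having more than two sections.

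\begin{Thm}\label{thm:sharp}
Let $m=(m_1,\dots,m_n)$ be positive integers, $n\geq2$. Let $q$ be an integer with $1\leq q\leq\tau(m)$, and let $b_0>0$. For every sufficiently large $d$ there is a solid Fano $d$-fold $X$ of index $q$ with the following properties. It is a quasi-smooth weighted hypersurface, and $R(X,A)$ is minimally generated by $n$ algebraically independent sections of degrees $m_1,\dots,m_n$ together with sections of degree greater than $b_0$.
\end{Thm}

Thus, for given $m$ and $q$ and all large $d$, \textit{independent sections of degrees $m_1,\dots,m_n$ force a Fano $d$-fold of index $q$ to be non-solid if and only if $q>\tau(m)$}. A lower bound on $d$ is unavoidable, since the index is bounded in each dimension \cite{Bir}. We have not tried to optimise it.

Theorem \ref{thm:sharp} cannot be reached through birational superrigidity. Indeed, let $x_1,x_2$ be the generators of degrees $m_1,m_2$, and let $\mathcal M$ be the pencil spanned by $x_1^{m_2},x_2^{m_1}$. If $q>\max(m_1,m_2)$, as for $m=(2,3)$ and $q=4$, then $(X,\frac{q}{m_1m_2}\mathcal M)$ is not canonical along $x_1=x_2=0$. So maximal singularities do exist, and we have to show that they never lead to a fibration.

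Finally, \cite[Conjecture~1.3]{CDG} predicts non-solidity for Fano $d$-folds of large index. Our construction shows how large the index would have to be in terms of $d$.

\begin{Thm}\label{thm:growth}
For every $d\geq21$ there is a solid Fano $d$-fold of index greater than $2^{2^{d/2-9}}$.
\end{Thm}

\section{Non-solidity}

This section contains the proof of the criterion. Theorems \ref{thm:sharp} and \ref{thm:growth} are proved in Subsection \ref{sub:wrap}. As in \cite{ACP,CDG}, we apply adjunction to the members of a pencil. The gain comes from doing so on a cyclic cover, after running a log MMP.

A Weil $\Q$-divisor $D$ on a normal projective variety is \textit{pseudo-effective} if $D+\varepsilon H$ is $\Q$-linearly equivalent to an effective divisor for $H$ ample and all rational $\varepsilon>0$. This property is preserved by push-forward under birational morphisms.

\begin{Lem}\label{lem:adj}
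Let $F$ be a reduced divisor on a normal projective variety $V$ of dimension at least 2. If $-(K_V+F)$ is $\Q$-Cartier and ample, then every component $G$ of $F$ is uniruled.
\end{Lem}

\begin{proof}
On the normalisation we have $(K_V+F)|_{G^\nu}\sim_\Q K_{G^\nu}+\operatorname{Diff}$, and the different is effective by \cite[Proposition~4.5]{Kol}. Hence the canonical class of a resolution of $G^\nu$ is not pseudo-effective, and \cite[Corollary~0.3]{BDPP} applies (cf.\ \cite[Lemma~2.1]{CDG}).
\end{proof}

\begin{Thm}\label{thm:main}
Let $A$ be a Weil divisor on a normal projective variety $X$ of dimension at least 2. Suppose that $R(X,A)$ contains algebraically independent sections of positive degrees $m_1,m_2$. If $K_X+\tau(m_1,m_2)A$ is not pseudo-effective, then $X$ is non-solid.
\end{Thm}

\begin{proof}
It is enough to find a dominant rational map from $X$ to a positive-dimensional variety whose general fibre has a uniruled component. Indeed, after resolving the map and taking its Stein factorisation, the canonical class is not pseudo-effective over the base. A relative MMP then ends with a strict Mori fibre space, by \cite[Corollary~1.3.3]{BCHM}.

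Replacing $A$ by $\gcd(m_1,m_2)A$, we assume that the degrees are coprime, so that $\tau=m_1+m_2-1$. Regard the sections $s_1,s_2$ as rational functions. By independence, $\phi\coloneqq s_2^{m_1}/s_1^{m_2}$ is not constant. Take a resolution $W\to X$ on which $\phi$ is a morphism to $\PP^1$ and $\dv s_1$ has simple normal crossing support. Let $A_W$ be the strict transform of $A$ plus a large multiple of the reduced exceptional divisor. Then $D_i\coloneqq\dv s_i+m_iA_W$ is effective for $i=1,2$, and $K_W+\tau A_W$ is not pseudo-effective.

For a prime divisor $E\subset W$ let $e_E\coloneqq m_1/\gcd(m_1,\ord_Es_1)$. Choose general fibres $F_1,F_2$ of $\phi$ and put
\[
B\coloneqq\sum_E\Big(1-\frac1{e_E}\Big)E,\qquad \Delta\coloneqq B+\frac{1}{2m_1}(F_1+F_2).
\]
The pair $(W,\Delta)$ is klt. Since $e_E=1$ outside $D_1$, we have $B\leq(1-\frac1{m_1})D_1$. Also $\phi^*\infty\leq m_2D_1$. Hence
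\[
\tau A_W-\Delta\sim_\Q\Big(\Big(1-\frac1{m_1}\Big)D_1-B\Big)+\frac1{m_1}\big(m_2D_1-\phi^*\infty\big)\geq0,
\]
and $K_W+\Delta$ is not pseudo-effective. By \cite[Corollary~1.3.3]{BCHM} there are a birational contraction $W\dashrightarrow V$ and a fibration $V\to S$ with $\dim S<\dim V$, such that $-(K_V+\Delta_V)$ is relatively ample. Its general fibre is uniruled, so we are done if $\dim S>0$.

Suppose that $S$ is a point. Let $\omega$ be an $m_1$-th root of $s_1$, and let $p\colon\widetilde V\to V$ be the normalisation of $V$ in $\CC(V)(\omega)$. The ramification index of $p$ over a prime divisor $E$ is $e_E$, so $K_{\widetilde V}=p^*(K_V+B_V)$. The function $\widetilde\phi\coloneqq s_2/\omega^{m_2}$ satisfies $\widetilde\phi^{\,m_1}=\phi$. Thus, for general $c\in\CC$, the divisor of zeros $\widetilde F$ of $\widetilde\phi-c$ is reduced and $m_1\widetilde F\sim p^*F_{1,V}$. It follows that
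\[
K_{\widetilde V}+\widetilde F\sim_\Q p^*(K_V+\Delta_V)
\]
is anti-ample. By Lemma \ref{lem:adj} the components of $\widetilde F$ are uniruled. So are their images, which are components of the fibre $\phi=c^{m_1}$.
\end{proof}

\begin{Cor}\label{cor:main}
Let $X\subset\PP(a_0,\dots,a_N)$ be a Fano $d$-fold, $d\geq2$, embedded by minimal generators of $R(X,A)$. If $\iota_X>\tau(a_0,\dots,a_N)$, then $X$ is non-solid.
\end{Cor}

\begin{proof}
Since $\Cl(X)=\Z A$, two different minimal generators define different prime divisors. Hence no powers of them are proportional, and they are algebraically independent. Apply Theorem \ref{thm:main} to a pair that attains the minimum.
\end{proof}

\begin{Ex}
The Fano 3-fold $X_{10,15}\subset\PP(2,3,5,5,7,8)$ of \cite[Table~2]{BS} has index 5. Any two weights have least common multiple at least 5, so the criterion of \cite{CDG} does not apply. Corollary \ref{cor:main} does, as $\tau(2,3)=4$.
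\end{Ex}

\section{Case Study: double covers of weighted projective spaces}

Here we build the varieties of Theorems \ref{thm:sharp} and \ref{thm:growth}. We show that, up to a small error, the singularities of their divisors come from the variables of low weight.

A \textit{divisorial valuation} over $V$ is $v=c\ord_E$, where $c\in\Q_{>0}$ and $E$ is a prime divisor over $V$. Its log discrepancy is $\ld_V(v)=c(1+a_E)$, where $a_E$ is the discrepancy of $E$. The trivial valuation has log discrepancy 0. We write $|u|$ for the sum of the entries of a vector $u$, and $\{\cdot\}$ for the fractional part. We use three standard facts.
\begin{itemize}[itemsep=0pt]
\item A divisorial valuation of a purely transcendental extension of $\CC(V)$ restricts to a divisorial or trivial valuation of $\CC(V)$ \cite[Lemma~4.1]{BHJ}.
\item For a finite cover $V'\to V$ with ramification divisor $\operatorname{Ram}$, we have $\ld_V(v|_{\CC(V)})=\ld_{V'}(v)+v(\operatorname{Ram})$ \cite[proof of Proposition~5.20]{KM}.
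\item \textit{Inversion of adjunction} \cite{Kaw}, applied repeatedly. Let $\sum H_i$ be a simple normal crossing divisor on a smooth variety $V$, and let $Z=\bigcap H_i$. Let $\Delta\geq0$ be a $\Q$-divisor containing no component of $Z$. If $(Z,\Delta|_Z)$ is lc, then $(V,\Delta+\sum H_i)$ is lc near $Z$.
\end{itemize}

\subsection{Construction}\label{sub:cons}

Take variables $x_1,\dots,x_n$ of weights $m_1,\dots,m_n$ and $z_1,\dots,z_r$ of weights $b_1,\dots,b_r$, with $r\geq4$. In this section we allow $n=0$. Fix an integer $q>0$, put
\[
b\coloneqq\min_j b_j,\qquad D\coloneqq|m|+\sum_j b_j-q,
\]
and let $f(x,z)$ be homogeneous of degree $2D>0$. With $y$ of weight $D$, define
\[
R\coloneqq\CC[x,z,y]/(y^2-f),\qquad Y\coloneqq\Spec R\setminus\{0\},\qquad X\coloneqq\Proj R .
\]
Then $d\coloneqq\dim X=n+r-1$. Let $\gamma$ be the minimum of $\sum_j\{\theta b_j\}$ over all $\theta\in\Q\setminus\Z$ for which some $\theta m_i$ or some $\theta b_j$ is an integer. We require:
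\begin{enumerate}[label=(C\arabic*)]
\item the hypersurface $(f=0)\subset\Af^{n+r}$ is smooth outside the origin;
\item for every $c\in\Af^n$ we have $f(c,\cdot)\neq0$, and $(\Af^r,\dv f(c,\cdot))$ is lc at every $z$ with $(c,z)\neq0$;
\item $\gamma>1$.
\end{enumerate}
By (C1), $Y$ is smooth, and $R$ is factorial by \cite[XI, Corollaire~3.14]{SGA2}. By (C3), a non-trivial element of $\CC^*$ with a fixed point on $Y$ acts non-trivially on at least two of the $z_j$. So $\CC^*$ acts freely in codimension one on $Y$. Consequently $X$ is a quasi-smooth hypersurface with cyclic quotient singularities, and $A=\mathcal O_X(1)$ satisfies
\[
\Cl(X)=\Z A,\qquad R(X,A)=R,\qquad -K_X\sim qA .
\]

\begin{Lem}\label{lem:exist}
Fix $m$, $q$ and a common multiple $b$ of the $m_i$. For every sufficiently large $d$ there are data as above with weights $b_j\in\{b,b+1\}$ and $\gamma\geq4$.
\end{Lem}

\begin{proof}
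Let $r=d+1-n$. Give weight $b+1$ to $k$ of the $z_j$ and weight $b$ to the others, so that $D=|m|+rb+k-q$. For large $d$ we can choose $k\in[r/3,2r/3]$ with $b(b+1)\mid D$. Each $\theta$ in the definition of $\gamma$ has denominator dividing $b$ or $b+1$. So $\gamma\geq r/(3b+3)$, which is at least 4 for large $d$.

Take $f$ general. Condition (C1) holds because it holds for the Fermat polynomial. For (C2), let $\nu=\lceil r/3\rceil-1$ and let $p\neq0$ be a point of $\Af^{n+r}$. Pick a coordinate $\ell$ with $\ell(p)\neq0$. Pick also $\nu$ of the variables $z_j$, different from $\ell$, which have a common weight divisible by the weight of $\ell$. For any two of them, possibly equal, there is a monomial $\ell^ez_jz_{j'}$ of degree $2D$. Hence the linear map sending $f$ to its Hessian at $p$ in these $\nu$ variables is onto the symmetric matrices.

Symmetric matrices of rank at most 1 have codimension $\binom\nu2$, which exceeds $n+r$ for large $d$. So the Hessian of a general $f$ in the variables $z$ has rank at least 2 at every $p\neq0$. At such a point, a general plane section of $\dv f(c,\cdot)$ has at worst a node. Inversion of adjunction gives (C2).
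\end{proof}

\subsection{Lift of valuations to the cone}

Let $E$ be a prime divisor on a resolution $\pi\colon W\to X$. For homogeneous $g\in R\setminus\{0\}$, let $v_E(g)\in\Q_{\geq0}$ be the coefficient of $E$ in $\pi^*\dv g$. For arbitrary $g$, take the minimum over the homogeneous parts.

Where a coordinate of weight $w$ does not vanish, we have $X=U/\bm\mu_w$ and $Y=(U\times\CC^*)/\bm\mu_w$, with $U\subset Y$ the slice on which that coordinate equals 1. Both quotient maps are \'etale in codimension one. If $c\ord_{E'}$ is an extension of $\ord_E$ to $U$, then $v_E$ is the restriction of $c\ord_{E'\times\CC^*}$. So $v_E$ is a divisorial valuation over $Y$, centred on the preimage of $\pi(E)$, and $\ld_Y(v_E)=1+a_E$. Let $\bar v_E$ be its restriction to $\CC(x)$, and put
\[
\rho_E\coloneqq1+a_E-\ld_{\Af^n}(\bar v_E).
\]
Every $g\in R$ can be written uniquely as $g_0+yg_1$ with $g_0,g_1\in\CC[x][z]$. The \textit{coefficients} of $g$ are the coefficients of $g_0$ and $g_1$ in $\CC[x]$. We write $\bar v_E(g)$ for the least value of $\bar v_E$ on them.

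The next proof bounds singularities by restricting to fibres, an idea used by Pukhlikov for products of Fano varieties \cite{Puk}.

\begin{Lem}\label{lem:lift}
The following hold.
\begin{enumerate}
\item $\rho_E\geq\frac12\sum_jv_E(z_j)\geq0$.
\item If $g\in R$ is non-zero and homogeneous of degree $N>0$, then $v_E(g)\leq\bar v_E(g)+\frac{4N}{b}\rho_E$.
\item If $v_E$ is not integer valued, then $\sum_jv_E(z_j)\geq\gamma$. If $v_E$ is integer valued and $E$ is exceptional, then $a_E\geq1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $v,\bar v,\rho$ for $v_E,\bar v_E,\rho_E$, and set $\rho'\coloneqq\ld_{\Af^{n+r}}(v)-\ld_{\Af^n}(\bar v)$. The ramification formula gives $\rho'=\rho+\frac12v(f)$.

Choose a birational morphism $S\to\Af^n$, with $S$ smooth and affine, and a smooth prime divisor $F=(\varpi=0)$ on $S$ such that $\bar v$ is a multiple of $\ord_F$. If $\bar v$ is trivial, take $F=0$ and $\varpi=1$. We are free to shrink $S$, keeping the generic point of $F$. Let $\Omega\subset S\times\Af^r$ be the complement of the preimage of $0\in\Af^{n+r}$. Then $v$ has a centre on $\Omega$, and $\rho'=\ld_\Omega(v)-v(\varpi)$.

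Suppose that $\Delta\geq0$ is a $\Q$-divisor on $\Omega$ whose restriction to each fibre of $\Omega\to S$ is defined and lc. By inversion of adjunction $(\Omega,\Delta+\dv\varpi)$ is lc, and so
\begin{equation}\label{eq:fibre}
v(\Delta)\leq\rho'.
\end{equation}
By (C2) this applies to $\dv f$. Hence $v(f)\leq\rho'$, that is, $\rho'\leq2\rho$. Applying \eqref{eq:fibre} to $\dv(z_1\cdots z_r)$ now gives (i).

For (ii), consider the norm $G=g_0^2-fg_1^2\in\CC[x][z]$. Over the residue field of $\bar v$, the part of $f$ of highest weight in $z$ is $f(0,z)$, which is reduced by (C2). So $f$ does not become a square over this field, and therefore $\bar v(G)=2\bar v(g)$. After shrinking $S$ we have $G=\varpi^kG'$, where $G'\in\mathcal O(S)[z]$ has an invertible coefficient. On each fibre, $G'$ is a non-zero polynomial of ordinary degree at most $2N/b$. Thus $\frac b{2N}\dv G'$ has multiplicity at most 1 at every point of the fibre, and is lc there. By \eqref{eq:fibre},
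\[
v(g)+v(g_0-yg_1)=v(G)\leq2\bar v(g)+\frac{2N}{b}\rho'\leq2\bar v(g)+\frac{4N}b\rho .
\]
Since $v(g_0-yg_1)\geq\bar v(g)$, we obtain (ii).

For (iii), let $\theta$ be the value of $v$ on a Laurent monomial of degree 1. Then $v(g)\equiv\theta\deg g\pmod\Z$ for all homogeneous $g\neq0$. Some $x_i$ or $z_j$ has value 0. So if $\theta\notin\Z$, then $\sum v(z_j)\geq\sum\{\theta b_j\}\geq\gamma$. If $\theta\in\Z$, then $v$ is a positive integer multiple of the order along a divisor over the smooth variety $Y$. When $E$ is exceptional, the centre of $v$ has codimension at least 2, so $1+a_E=\ld_Y(v)\geq2$.
\end{proof}

\section{Pencils and Toric Geometry}

Lemma \ref{lem:lift} leaves us with a question on homogeneous pencils in $\Af^n$. Fix $m=(m_1,\dots,m_n)$ with $n\geq2$, and let $T\subset\Af^n$ be the torus. We extend $\gcd$ and $\tau$ to positive rational arguments by homogeneity.

\subsection{Decompositions of the weights}

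\begin{Def}
A \textit{decomposition} $\Lambda$ is a finite sum $m=\sum_k\lambda_ku_k$ with $\lambda_k\in\Q_{>0}$ and $u_k\in\Z^n_{\geq0}\setminus\{0\}$. It is \textit{basic} if the $u_k$ are linearly independent. Its \textit{cost} is
\[
\kappa(\Lambda)\coloneqq\sum_k\lambda_k(|u_k|-1)=|m|-\sum_k\lambda_k .
\]
\end{Def}

In the application, the $u_k$ are the orders of vanishing of $x_1,\dots,x_n$ along divisors over $X$, and the $\lambda_k$ are normalised intersection numbers of these divisors with a curve.

\begin{Lem}\label{lem:dec}
\begin{enumerate}
\item There is $\eta>0$, depending only on $m$, such that for every decomposition $\Lambda$ and every $h\in\R^n$ with $m\cdot h=0$,
\[
\sum_k\lambda_k\,|u_k\cdot h|\geq\eta\,\|h\|_\infty\big(\tau(m)-\kappa(\Lambda)\big).
\]
\item If $\Lambda$ is basic and $\kappa(\Lambda)<\tau(m)$, then $\Lambda$ has $n$ terms and $\tau(\lambda_1,\dots,\lambda_n)\geq\tau(m)-\kappa(\Lambda)$.
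\end{enumerate}
\end{Lem}

\begin{proof}
For $i<j$ let $l_{ij}=(m_i+m_j)/\gcd(m_i,m_j)\geq2$. Let $U_{ij}$ be the finite set of non-zero $u\in\Z^n_{\geq0}$ supported on $\{i,j\}$ with $|u|<l_{ij}$. Consider the continuous function
\[
\chi(h)\coloneqq\max_{i<j}\ \min_{u\in U_{ij}}|u\cdot h| .
\]
It is positive at every $h\neq0$ with $m\cdot h=0$. This is clear if two entries of $h$ are non-zero and of the same sign. Otherwise $h$ has exactly two non-zero entries $h_i,h_j$. An integral vector supported on $\{i,j\}$ and orthogonal to $h$ is then a multiple of $(m_i,m_j)/\gcd(m_i,m_j)$, so it is not in $U_{ij}$. By compactness, $\chi(h)\geq\eta\|h\|_\infty$ on $m^\perp$ for some $\eta>0$.

Given $h$, choose $i,j$ attaining the maximum. Let $p$ be the vector with entries $1/l_{ij}$ in places $i,j$ and 1 elsewhere. Then $p\cdot u_k\geq1$ whenever $u_k\notin U_{ij}$, so
\[
\sum_{u_k\notin U_{ij}}\lambda_k\leq p\cdot m=|m|-m_i-m_j+\gcd(m_i,m_j)\leq|m|-\tau(m).
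\]
Thus $\sum_{u_k\in U_{ij}}\lambda_k\geq\tau(m)-\kappa(\Lambda)$, which gives (i).

By (i), the vectors of any decomposition of cost less than $\tau(m)$ span $\R^n$. So in (ii) there are $n$ terms. For $k\neq l$ put $e=\gcd(\lambda_k,\lambda_l)$, and replace the two terms $\lambda_ku_k+\lambda_lu_l$ by the single term $e\big(\frac{\lambda_k}eu_k+\frac{\lambda_l}eu_l\big)$. The new decomposition has $n-1$ terms. Hence its cost $\kappa(\Lambda)+\lambda_k+\lambda_l-e$ is at least $\tau(m)$.
\end{proof}

\subsection{Singularities on the torus}

\begin{Lem}\label{lem:two}
Let $\Delta\geq0$ be a $\Q$-divisor of degree less than 2 on $\Af^k$, and let $U$ be an open set on which its coefficients are at most 1. Then $(U,\Delta)$ is lc. Moreover, every divisor whose centre on $U$ has codimension at least 3 has log discrepancy at least 1 with respect to $(U,\Delta)$.
\end{Lem}

\begin{proof}
We may assume $k\geq2$. Let $p\in U$, and discard the components of $\Delta$ that miss $p$. Let $H_1,\dots,H_{k-2}$ be general hyperplanes through $p$. By Bertini's theorem, the restriction $\Gamma$ of $\Delta$ to the plane $\bigcap H_i$ has coefficients at most 1. Complete this plane to $\PP^2$ by a line $L_\infty$. For small $\varepsilon>0$ the divisor $-(K_{\PP^2}+L_\infty+(1-\varepsilon)\overline\Gamma)$ is ample, and the non-klt locus of this pair is the union of $L_\infty$ and a finite set. The locus is connected by \cite[Theorem~17.4]{FA}, so $\Gamma$ is lc.

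By inversion of adjunction, $(U,\Delta+\sum H_i)$ is lc near $p$. Hence $(U,\Delta)$ is lc, and every divisor centred at a closed point has log discrepancy at least $k-2$.

Now let $E$ be a divisor on a log resolution, with centre $Z$ and log discrepancy $a$. Blowing up a component of a general fibre of $E\to Z$ gives a divisor centred at a closed point, with log discrepancy $a+\dim Z$. So $a\geq\operatorname{codim}Z-2$.
\end{proof}

For a pencil $\mathcal M$ spanned by $P$ and $Q$, we put $\ord_E\mathcal M=\min(\ord_EP,\ord_EQ)$. We call $(T,c\mathcal M)$ \textit{canonical} if $c\ord_E\mathcal M\leq a_E$ for every divisor $E$ over $T$.

\begin{Lem}\label{lem:torus}
Give the coordinates $\xi_1,\dots,\xi_n$ of $\Af^n$ positive rational weights $\lambda=(\lambda_1,\dots,\lambda_n)$. Let $c,N\in\Q_{>0}$ satisfy $cN\leq\tau(\lambda)$.
\begin{enumerate}
\item If $P\neq0$ is a homogeneous polynomial of degree $N$, then $(T,c\dv P)$ is lc.
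\item If $\mathcal M$ is spanned by two coprime homogeneous polynomials of degree $N$, then $(T,c\mathcal M)$ is canonical.
\end{enumerate}
\end{Lem}

\begin{proof}
After scaling and reordering, $\lambda_1\leq\dots\leq\lambda_n$ are integers. Let $\Sigma=(\xi_1=1)\cong\Af^{n-1}$. The action map $\CC^*\times(\Sigma\cap T)\to T$ is \'etale and surjective, so we may work on $\Sigma$. The restrictions of $\dv P$ and $\mathcal M$ to $\Sigma$ are $\bm\mu_{\lambda_1}$-invariant, and the latter has no fixed part. Their ordinary degree is at most $N/\lambda_2$, and $cN/\lambda_2\leq\tau(\lambda)/\lambda_2<2$. We claim:
\begin{itemize}
\item[$(*)$] The equation of a $\bm\mu_{\lambda_1}$-invariant hyperplane of $\Sigma$ that meets $T$ involves a variable $\xi_j$ with $\lambda_j\geq\tau(\lambda)$.
\end{itemize}
Write the equation as $c_1+\sum_{j\geq2}c_j\xi_j=0$. Since the hyperplane meets $T$, there are $i<j$ with $c_ic_j\neq0$. Invariance gives $\lambda_i\equiv\lambda_j\pmod{\lambda_1}$. If $i=1$ or $\lambda_i=\lambda_j$, then $\lambda_i\mid\lambda_j$, so $\tau(\lambda)\leq\lambda_j$. Otherwise $\lambda_j\geq\lambda_1+\lambda_i>\tau(\lambda)$. This proves $(*)$. Note that a polynomial of weighted degree $N$ has degree at most $N/\lambda_j\leq1/c$ in this variable $\xi_j$.

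(i) At most one component of $c\dv P|_\Sigma$ has coefficient greater than 1, and it is then an invariant hyperplane. By $(*)$ and the bound on the degree in $\xi_j$, it misses $T$. So Lemma \ref{lem:two} applies.

(ii) Let $Z\subset\Sigma$ be the union of the codimension 2 subvarieties along which $\mathcal M$ has multiplicity greater than $1/c$. Suppose that $Z$ meets $T$. Since the degree of $\mathcal M$ is less than $2/c$, every line through two points of $Z$ lies in the base locus. The base locus has codimension 2. So the join of a component of $Z$ with any point of $Z$ equals that component, and $Z$ is a single affine linear subspace.

Being invariant, $Z$ lies in an invariant hyperplane. Take $\xi_j$ as in $(*)$. The lines through points of $Z$ parallel to the $\xi_j$-axis sweep out a divisor, so a general one is not in the base locus. Restricting to it shows that the multiplicity of $\mathcal M$ along $Z$ is at most $1/c$, a contradiction.

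Thus $c\mathcal M$ has multiplicity at most 1 at all codimension 2 points of $\Sigma\cap T$, and is therefore canonical at these points \cite[Theorem~4.5]{KM}. For centres of higher codimension, apply Lemma \ref{lem:two} to $\frac cs(M_1+\dots+M_s)$, where the $M_i$ are general members of $\mathcal M$ and $s\geq c$.
\end{proof}

\subsection{The threshold of a pencil}

We return to the coordinates $x_i$ of weights $m_i$. Let $P,Q\in\CC[x]$ be coprime and homogeneous of the same degree $L>0$. Replacing $P$ by a general member of the pencil, we assume that every monomial of $Q$ occurs in $P$. In particular no $x_i$ divides $P$. Let $\Pi$ be the Newton polytope of $P$ scaled by $1/L$, so that $m\cdot\alpha=1$ for $\alpha\in\Pi$. For a vector $u$, a decomposition $\Lambda$ and a valuation $w$, define
\[
\psi(u)\coloneqq\min_{\alpha\in\Pi}u\cdot\alpha,\qquad
\delta(\Lambda)\coloneqq1-\sum_k\lambda_k\psi(u_k),\qquad
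\sigma(w)\coloneqq\frac1L\min\big(w(P),w(Q)\big).
\]
For any $\alpha\in\Pi$ we have
\begin{equation}\label{eq:delta}
\delta(\Lambda)=\sum_k\lambda_k\big(u_k\cdot\alpha-\psi(u_k)\big)\geq0 .
\end{equation}
Put $t_0\coloneqq2|m|/\eta$, with $\eta$ as in Lemma \ref{lem:dec}. It is essential that $t_0$ does not depend on the pencil.

\begin{Lem}\label{lem:threshold}
Let $q$ be an integer with $1\leq q\leq\tau(m)$. There is a real number $t\in(0,t_0]$ with the following properties. Here $w$ is any divisorial or trivial valuation centred on $\Af^n$, and $u=(w(x_1),\dots,w(x_n))$.
\begin{enumerate}
\item $q-\kappa(\Lambda)\leq t\,\delta(\Lambda)$ for every decomposition $\Lambda$.
\item $t\,\sigma(w)\leq t\,\psi(u)+\ld_{\Af^n}(w)-|u|$.
\item If $w$ is non-trivial and integer valued, and $u=0$, then $t\,\sigma(w)\leq\ld_{\Af^n}(w)-1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take $\alpha\in\Pi$ and $i$ with $\alpha_i\geq1/|m|$. As $x_i\nmid P$, there is $\alpha'\in\Pi$ with $\alpha'_i=0$. By \eqref{eq:delta} and Lemma \ref{lem:dec}(i), every decomposition with $\kappa(\Lambda)<q$ satisfies
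\[
2\delta(\Lambda)\geq\sum_k\lambda_k\,|u_k\cdot(\alpha-\alpha')|\geq\frac{\eta}{|m|}\big(q-\kappa(\Lambda)\big).
\]
So $t_\Lambda\coloneqq(q-\kappa(\Lambda))/\delta(\Lambda)$ lies in $(0,t_0]$. Define $t$ as the supremum of $t_\Lambda$ over the basic decompositions with $\kappa(\Lambda)<q$. The standard basis gives one such decomposition, of cost 0.

Then (i) holds for basic decompositions. In general, fix the vectors $u_k$. The function $q-\kappa-t\delta$ is affine on the compact rational polytope $\{\lambda\geq0:\sum\lambda_ku_k=m\}$, whose vertices are basic decompositions. This proves (i).

It suffices to prove (ii) and (iii) with $t_\Lambda$ in place of $t$, for $\Lambda$ basic with $\kappa(\Lambda)<q$. By Lemma \ref{lem:dec}(ii), the $u_k$ form a basis of $\Q^n$. So the substitution $x^\beta\mapsto\prod_k\xi_k^{u_k\cdot\beta}$ defines a finite \'etale cover of $T$ by a torus. Pull back $P$ and $Q$, and divide both by $\prod_k\xi_k^{L\psi(u_k)}$. We obtain polynomials $P',Q'$, homogeneous of degree $N=L\delta(\Lambda)$ for the weights $\lambda_k$. They are coprime, because they have no common component on the torus and no $\xi_k$ divides $P'$. For $c\coloneqq t_\Lambda/L$, Lemma \ref{lem:dec}(ii) gives
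\[
cN=q-\kappa(\Lambda)\leq\tau(\lambda).
\]
We apply Lemma \ref{lem:torus} and descend along the cover. By part (ii) of that lemma, the pencil spanned by $P,Q$ is canonical on $T$ with coefficient $c$. If $w=e\ord_E$ with $e\in\Z_{>0}$ and $u=0$, this gives $t_\Lambda\sigma(w)\leq ea_E\leq\ld_{\Af^n}(w)-1$, which is (iii).

By Lemma \ref{lem:torus}(i), the pair $(T,c\dv P_0)$ is lc whenever $P_0$ is a non-empty sum of terms of $P$. Let $Z\to\Af^n$ be a proper birational toric morphism, with $Z$ smooth and $\psi$ linear on each cone of its fan. Let $\partial Z$ be the toric boundary, and let $P_Z$ be the closure in $Z$ of $\dv P|_T$. On the chart of a cone on which $\psi$ is given by the vertex $\alpha$ of $\Pi$, the divisor $P_Z$ has equation $x^{-L\alpha}P$. Hence $P_Z$ contains no orbit, and $w(P_Z)=w(P)-L\psi(u)$. Moreover, for each orbit $O$, the restriction $P_Z|_O$ pulls back under the smooth surjection $T\to O$ to some $\dv P_0$ as above. So $(O,cP_Z|_O)$ is lc for all $O$, and $(Z,\partial Z+cP_Z)$ is lc by inversion of adjunction. Therefore
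\[
c\big(w(P)-L\psi(u)\big)\leq\ld_Z(w)-w(\partial Z)=\ld_{\Af^n}(w)-|u|.
\]
As $L\sigma(w)\leq w(P)$, this gives (ii).
\end{proof}

\subsection{Wrapping up: the proofs of solidity}\label{sub:wrap}

We use the Noether--Fano inequality in the form given by a free curve. Let $X$ be as in Subsection \ref{sub:cons}, and suppose that it is birational to a strict Mori fibre space $V\to S$. Take a non-constant rational function $\phi$ on $S$. Write $\phi=g/g'$, with $g,g'\in R$ coprime and homogeneous of degree $N>0$. Let $\pi\colon W\to X$ be a resolution on which $\phi$ and the map to $S$ are morphisms.

A general fibre of $W\to S$ is smooth and uniruled, with trivial normal bundle. So it contains a rational curve $C$ that is free in $W$. Then $K_W\cdot C<0$, and $E\cdot C\geq0$ for every prime divisor $E\subset W$. Also $\pi^*A\cdot C>0$, as $\pi^*A$ is big. Put
\[
\lambda_E\coloneqq\frac{E\cdot C}{\pi^*A\cdot C},\qquad
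u_E\coloneqq\big(v_E(x_1),\dots,v_E(x_n)\big),\qquad
\mu_E\coloneqq\frac1N\min\big(v_E(g),v_E(g')\big).
\]
A fibre of $\phi$ has class $N(\pi^*A-\sum\mu_EE)$ and has degree 0 on $C$. Intersecting $C$ with this class, with $K_W$ and with $\pi^*\dv x_i$, we obtain
\begin{equation}\label{eq:NF}
\sum_E\lambda_E\mu_E=1,\qquad\sum_E\lambda_Ea_E<q,\qquad\sum_E\lambda_Eu_E=m .
\end{equation}
Each sum runs over all prime divisors of $W$ and has finitely many non-zero terms. If $E$ is not exceptional, then $\mu_E=a_E=0$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose a common multiple $b>\max(b_0,8t_0)$ of the $m_i$, and take $X$ from Lemma \ref{lem:exist}. Since $\gamma\geq4$, Lemma \ref{lem:lift} shows that $\rho_E\geq2$ whenever $v_E$ is not integer valued, and that $a_E\geq1$ for every exceptional $E$. So $X$ is terminal. It is a Fano $d$-fold of index $q$, and $R$ has the required generators.

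Suppose that $X$ is non-solid, and use the notation above. The non-zero coefficients $P_1,\dots,P_s\in\CC[x]$ of $g$ and $g'$ are homogeneous of degree at most $N$, and they have no common factor. If none is constant, let $L$ be a common multiple of their degrees, and let $P,Q$ be general linear combinations of the powers $P_i^{L/\deg P_i}$. If one is constant, let $P,Q$ be general linear combinations of $x_1^{m_2}$ and $x_2^{m_1}$. In both cases $P,Q$ are coprime, and
\[
\frac1N\min\big(\bar v_E(g),\bar v_E(g')\big)\leq\sigma(\bar v_E)\qquad\text{for all }E.
\]
Take $t$ from Lemma \ref{lem:threshold}. Since $4t/b\leq\frac12$, Lemma \ref{lem:lift}(ii) gives
\begin{equation}\label{eq:mu}
t\mu_E\leq t\,\sigma(\bar v_E)+\tfrac12\rho_E .
\end{equation}

Set $\kappa_E=|u_E|-1$ if $v_E$ is integer valued and $u_E\neq0$, and set $\kappa_E=|u_E|$ otherwise. We claim that
\begin{equation}\label{eq:key}
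t\mu_E\leq t\,\psi(u_E)+a_E-\kappa_E\qquad\text{for all }E.
\end{equation}
Recall that $a_E=\ld_{\Af^n}(\bar v_E)+\rho_E-1$ and $\rho_E\geq0$. Every $E$ falls into one of four cases.
\begin{enumerate}[label=\arabic*.]
\item $\rho_E\geq2$. Then $\frac12\rho_E\leq\rho_E-1$, and \eqref{eq:key} follows from \eqref{eq:mu} and Lemma \ref{lem:threshold}(ii). This covers all $E$ with $v_E$ not integer valued, and all exceptional $E$ with $\bar v_E$ trivial.
\item $v_E$ is integer valued and $u_E\neq0$. Use \eqref{eq:mu}, Lemma \ref{lem:threshold}(ii) and $\frac12\rho_E\leq\rho_E$.
\item $v_E$ is integer valued, $u_E=0$ and $\bar v_E$ is non-trivial. Use \eqref{eq:mu}, Lemma \ref{lem:threshold}(iii) and $\frac12\rho_E\leq\rho_E$.
\item $\bar v_E$ is trivial and $E$ is not exceptional. Both sides of \eqref{eq:key} vanish.
\end{enumerate}

We now turn the last equation of \eqref{eq:NF} into a decomposition $\Lambda$. Drop the zero terms. If $v_E$ is not integer valued, choose $e\in\Z_{>0}$ with $eu_E$ integral, and write the corresponding term as $(\lambda_E/e)(eu_E)$. It contributes at most $\lambda_E|u_E|$ to the cost. Hence
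\[
\kappa(\Lambda)\leq\sum_E\lambda_E\kappa_E,\qquad\delta(\Lambda)=1-\sum_E\lambda_E\psi(u_E).
\]
Multiply \eqref{eq:key} by $\lambda_E$ and sum over $E$. By \eqref{eq:NF},
\[
t<t\big(1-\delta(\Lambda)\big)+q-\kappa(\Lambda).
\]
This contradicts Lemma \ref{lem:threshold}(i), so $X$ is solid.
\end{proof}

The last proof takes two ideas from Esser, Totaro and Wang \cite{ETW}. One is to build weights from Sylvester's sequence. The other is to control quotient singularities by blocks of weights whose sum is divisible by the order of the group.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Define $S_0=1$ and $S_{i+1}=S_i(S_i+1)$. Let $k=\lfloor(d-15)/2\rfloor\geq3$ and $e=2S_k$, so that $6\mid e$ and $e\geq84$. We have
\[
1=\sum_{i=0}^{k-1}\frac1{S_i+1}+2\Big(\frac1{e(e+1)}+\frac1{(e+1)(e+2)}+\frac1{(e+2)(e+3)}+\frac1{e+3}\Big).
\]
The least common denominator is $M=e(e+1)(e+2)(e+3)/6$. Multiplying by $M$ gives a list $\mathcal B$ of $k+8$ divisors of $M$, with sum $M$ and no common factor. Form $\mathcal B'$ from $\mathcal B$ by replacing one of the two entries $e(e+3)/6$ with $(e+2)(e+3)/6$. If $d$ is even, also replace the entry $M/2$ by the two entries $M/3$ and $M/6$.

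In Subsection \ref{sub:cons} take $n=0$, and let the $b_j$ be the $d+1$ entries of $\mathcal B$ and $\mathcal B'$. Take
\[
q=\frac{e+3}3,\qquad D=2M,\qquad f=\sum_jz_j^{4M/b_j}.
\]
Conditions (C1) and (C2) are clear, and $b=e(e+1)/6\geq12q$. If $\theta\notin\Z$ and $\theta M\in\Z$, then the sum of $\{\theta b_j\}$ over $\mathcal B$ is a positive integer. The sum over $\mathcal B'$ is at least half as large. So $\gamma\geq\frac32$.

The divisor of $fz_1\cdots z_r$ has simple normal crossings outside the origin. Hence
\[
1+a_E=\ld_{\Af^r}(v_E)-\tfrac12v_E(f)\geq\sum_j v_E(z_j).
\]
By Lemma \ref{lem:lift}(iii), every exceptional $E$ has $a_E\geq\frac12$. Thus $X$ is a Fano $d$-fold of index $q$. If it were non-solid, Lemma \ref{lem:lift}(ii) would give
\[
q\mu_E\leq\frac{4q}b(1+a_E)\leq\frac13(1+a_E)\leq a_E
\]
for every exceptional $E$, contradicting \eqref{eq:NF}. Finally, $\frac23S_i\geq2^{2^{i-1}}$ for $i\geq2$ by induction. So $q>2^{2^{k-1}}\geq2^{2^{d/2-9}}$.
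\end{proof}

\end{document}
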